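\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{para}[equation]{}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sb}{\mathcal{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{{op}}
\newcommand{\Mod}{\text{-}Mod}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Tannaka Theorem for Topoi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q\colon shB\to\E$ be a localic point of a topos over an arbitrary base.
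Dubuc and Szyld proved that the Tannakian coend of $Rel(q^*)$, taken in
sup-lattices, is the locale of the Joyal--Tierney groupoid of $q$, and that its
discrete comodules form the category of relations of the classifying topos. They
deduced that the Galois and Tannaka recognition theorems for $q$ are equivalent.
We give a short proof of these results, in which both comparisons come down to
the fact that an invertible relation is an isomorphism. We also prove the
recognition theorem for open surjections directly, by averaging over the
groupoid. The Joyal--Tierney descent theorem for such $q$, on which the original
proof relies, is obtained as a consequence.
\end{abstract}

\noindent\textbf{Introduction}

\vspace{1ex}

\noindent\textbf{Galois context.}
Let $B$ be a locale and $q\colon shB\to\E$ a geometric morphism, with inverse
image $F$. In \cite{JT}, Joyal and Tierney attach to $q$ a localic groupoid $G$,
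the pseudo-kernel pair of $q$. The functor $F$ lifts to a functor
$\widetilde F\colon\E\to\beta^G$ into the category of sheaves with an action of
$G$. Their descent theorem says that $\widetilde F$ is an equivalence when $q$ is
an open surjection.

\vspace{1ex}

\noindent\textbf{Tannakian context.}
Taking subobjects identifies the category of relations of $shB$ with a full
subcategory $(B\Mod)_0$ of the $B$-modules in sup-lattices, the \emph{discrete}
modules. Thus $F$ gives a fiber functor $T\colon Rel(\E)\to(B\Mod)_0$. Deligne's
construction \cite{De}, carried out in sup-lattices, yields a coend
$L=End^\wedge(T)$ and a lifting $\widetilde T\colon Rel(\E)\to Cmd_0(L)$ into the
comodules whose underlying module is discrete.

\vspace{1ex}

\noindent\textbf{The theorem of Dubuc and Szyld.}
The following is proved in \cite{DS2} over any base topos. The neutral case over
sets is in \cite{DS1}.
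\begin{itemize}
\item[(A)] \emph{For every localic groupoid $G$ there is a tensor equivalence
$Rel(\beta^G)\cong Cmd_0(\OO(G))$, enriched in sup-lattices and compatible with
the forgetful functors.}
\item[(B)] \emph{For every $q$, the coend $L$ exists and is isomorphic, as a Hopf
algebroid, to the locale $\OO(G)$ of the groupoid of $q$.}
\item[(C)] \emph{For every $q$, $\widetilde F$ is an equivalence if and only if
$\widetilde T$ is.}
\item[(D)] \emph{If $q$ is an open surjection, $\widetilde T$ is an equivalence.}
\end{itemize}
We prove the four statements in this generality, using no result of
\cite{DS1,DS2,Sz}.

\vspace{1ex}

\noindent\textbf{On the two proofs.}
The only earlier proof known to us is that of \cite{DS2} and the thesis
\cite{Sz}. It describes coactions by matrices with entries in a locale, and checks
the four axioms of a bijection on these entries. This requires a theory of
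$\ell$-relations, a comparison of four kinds of cones, and a translation of
formulae between $sh(B\otimes B)$ and the base.

We work instead in the topos of sheaves on the locale \emph{of coefficients}.
There a matrix is an ordinary relation, which can be composed and inverted. A
coaction is a relation satisfying a cocycle condition, and it is invertible because
$G$ is a groupoid. A locale morphism out of $L$ is a tensor transformation made of
relations, and it is invertible because objects are self-dual. Invertible relations
are isomorphisms, and this gives (A) and (B), hence (C). In \cite{DS2}, (D) is
deduced from (C) and the descent theorem. Here it has a direct proof, so that
descent is recovered by Tannakian means, an aim proposed at the end of that paper.

\vspace{1ex}

\noindent\textbf{Sources of the ideas.}
The division into (A) and (B) is due to Dubuc and Szyld, as is the use of the
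arrows $X\to X\times X$ and $X\to 1$ to see that $L$ is a locale. Reading comodules
as cocycles, and the coend as representing tensor isomorphisms, is classical over
rings \cite{Sa,DM,De}. Lemmas \ref{inv} and \ref{equiv} are standard in the
calculus of relations \cite{FS}. Proposition \ref{modules} goes back to
\cite[VI]{JT}, and we prove it with the Hilbert bases of Resende and Rodrigues
\cite{RR}. The averaging in Section \ref{sec:main} imitates Haar integration. The
left adjoint from which it is built is also what drives the proof of descent in
\cite{JT} (see \cite{MW} for an exposition), and covering a $G$-sheaf by orbits with
small stabilizers follows the idea of Moerdijk's sites \cite{Mo}.

\vspace{1ex}

\noindent\textbf{The content of the paper.}

\vspace{1ex}

\noindent\emph{Notation.}
As in \cite{JT,DS2}, all arguments are constructive and take place over an
elementary topos $\Sb$. Topoi are bounded over $\Sb$, geometric morphisms are over
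$\Sb$, and families and suprema are $\Sb$-indexed. The tensor category of
sup-lattices is $s\ell$. ``Locale'' has its algebraic meaning: a locale is a frame,
and a morphism $f\colon A\to A'$ preserves suprema and finite infima and induces
$f^*\colon shA\to shA'$. Locales are commutative algebras in $s\ell$, and their
push-outs are tensor products.

\vspace{1ex}

\noindent\emph{Section \ref{sec:rel}} contains three lemmas on relations.
\emph{Section \ref{sec:sh}} translates linear maps into relations.
\emph{Section \ref{sec:cmd}} proves (A), \emph{Section \ref{sec:coend}} proves (B),
and \emph{Section \ref{sec:main}} proves (C) and (D).

\section{Preliminaries on relations}\label{sec:rel}

\begin{para}\label{calculus}\textbf{The category of relations.}
Let $\F$ be a topos. An arrow $R\colon Y\to Z$ of $Rel(\F)$ is a subobject of
$Y\times Z$. We compose from right to left, write $R^\op$ for the opposite relation,
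and take $\times$ as tensor product. Composition and $\times$ preserve suprema in
each variable, and inverse image functors preserve all this structure.

We identify an arrow of $\F$ with its graph. The graphs are the relations with
$\id\le R^\op R$ and $RR^\op\le\id$, and every relation has the form $gf^\op$ for
arrows $f,g$. We regard a subobject $u\subset Y$ as a relation $1\to Y$, so that
$Ru$ is its image under $R$.

For an arrow $f$, the relation $ff^\op$ is the diagonal of the image of $f$. Hence,
if $\C$ is a generating family of objects,
\begin{equation}\label{resolution}
\id_Y=\bigvee_f ff^\op\qquad(f\colon C\to Y,\ C\in\C).
\end{equation}
\end{para}

The next two lemmas are valid in any regular category.

\begin{lemma}\label{inv}
An invertible relation is an isomorphism, and its inverse is its opposite.
\end{lemma}

\begin{proof}
Let $SR=\id_Y$ and $RS=\id_Z$. We argue in the internal language. Given $y$, the
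first equation provides $z$ with $yRz$ and $zSy$. If also $yRz'$, the second gives
$z=z'$. Thus $R$ is an arrow. By symmetry so is $S$, and the two are inverse
isomorphisms.
\end{proof}

\begin{lemma}\label{equiv}
A functor $K$ preserving finite limits and images is an equivalence if and only if
$Rel(K)$ is.
\end{lemma}

\begin{proof}
The direct implication is clear. Suppose that $Rel(K)$ is an equivalence. On each
poset of relations it is a bijection preserving binary infima, hence an order
isomorphism. It also preserves opposites, so $R$ is a graph exactly when $KR$ is.
Thus $K$ is full and faithful. It is essentially surjective by Lemma \ref{inv}.
\end{proof}

\begin{lemma}\label{tensor}
Let $F_1,F_0\colon\E\to\F$ be inverse image functors. A family of relations
$\theta_X\colon F_1X\to F_0X$ is a natural isomorphism $F_1\cong F_0$ if and only if
\[
\theta_{X'}\circ F_1R=F_0R\circ\theta_X\quad\text{for all relations }R\colon X\to X',
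\qquad\theta_{X\times X'}=\theta_X\times\theta_{X'},\qquad\theta_1=\id.
\]
\end{lemma}

\begin{proof}
Assume the equations, and let $\varepsilon\colon X\times X\to 1$ be the diagonal,
read as a relation. For $R=\varepsilon$ we get
$\varepsilon(\theta_X\times\theta_X)=\varepsilon$, which says
$\theta_X^\op\theta_X=\id$. For $R=\varepsilon^\op$ we get
$\theta_X\theta_X^\op=\id$. So each $\theta_X$ is an isomorphism by Lemma \ref{inv},
and the family is natural.

Conversely, a natural isomorphism commutes with arrows. Since
$\theta^\op=\theta^{-1}$, it commutes with their opposites too, hence with all
relations. Naturality for the projections gives the second equation, and the third
is automatic.
\end{proof}

\section{The case $\F=shA$}\label{sec:sh}

\begin{para}\textbf{Discrete modules.}
Let $A$ be a locale and $Y\in shA$. The lattice $Y_d$ of subobjects of $Y$ is a
module over $A=1_d$. For $u,v\in Y_d$ put $\ip uv=v^\op u\in A$. This is the support
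of $u\wedge v$. The pairing is symmetric and $A$-bilinear, and
$\ip{Ru}v=\ip u{R^\op v}$.

A \emph{section} of $Y$ is a subobject $y$ such that $y\to 1$ is monic, that is,
$yy^\op\le\id_Y$. The subobjects of $1$ generate $shA$, so \eqref{resolution} gives
\begin{equation}\label{basis}
\id_Y=\bigvee_y yy^\op,\qquad\text{hence}\qquad u=\bigvee_y\ip uy\,y,
\end{equation}
where $y$ runs over the sections of $Y$.
\end{para}

\begin{proposition}\label{modules}
For $Y,Z\in shA$ and a locale morphism $f\colon A\to A'$, the following maps are
isomorphisms.
\begin{itemize}
\item[(a)] $Rel(Y,Z)\to Hom_A(Y_d,Z_d)$, \quad $R\mapsto(u\mapsto Ru)$.
\item[(b)] $Y_d\otimes_AZ_d\to(Y\times Z)_d$, \quad $u\otimes v\mapsto u\times v$.
\item[(c)] $A'\otimes_AY_d\to(f^*Y)_d$, \quad $a\otimes u\mapsto a\,f^*u$.
\end{itemize}
\end{proposition}

\begin{proof}
The inverses are, respectively,
\[
\phi\mapsto\bigvee_y\phi(y)\,y^\op,\qquad
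w\mapsto\bigvee_y y\otimes wy,\qquad
w\mapsto\bigvee_y\ip w{f^*y}\otimes y.
\]
In (b) we read $w$ as a relation $Y\to Z$, so that $u\times v$ is $vu^\op$. In each
case one composite is the identity by the first equation of \eqref{basis} (for (c),
by its image under $f^*$), and the other by the second equation.
\end{proof}

We treat these isomorphisms as identifications. By (a) and (b), $Rel(shA)$ is tensor
equivalent to the category $(A\Mod)_0$ of modules of the form $Y_d$. By
\eqref{basis}, $Y_d$ is its own dual, with counit $\ip--$ and unit
$\bigvee_yy\otimes y$, and the transpose of $R$ is $R^\op$.

\begin{lemma}\label{dictionary}
Let $t,s\colon B\to A$ be locale morphisms, through which $B$ acts on $A$ on the
left and on the right respectively. For $Y,Z\in shB$ there are bijections
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{ll}
\theta\colon t^*Y\to s^*Z&\text{a relation in }shA\\ \hline
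\rho\colon Y_d\to A\otimes_BZ_d=(s^*Z)_d&\text{a left $B$-linear map}\\ \hline
\mu\colon Y_d\otimes Z_d\to A&\text{a $B$-bimodule map}
\end{array}
\]
given by $\rho(u)=\theta\,t^*u$ and $\mu(u\otimes v)=\ip{\theta\,t^*u}{s^*v}$.
For a locale morphism $g\colon A\to A'$, the relation $g^*\theta$ corresponds to
$(g\otimes\id)\rho$ and to $g\mu$.
\end{lemma}

\begin{proof}
By \ref{modules}(a), $\theta$ is an $A$-linear map $(t^*Y)_d\to(s^*Z)_d$. Read as a
relation $t^*Y\times s^*Z\to1$, it is, by (a) and (b), an $A$-linear map
$(t^*Y)_d\otimes_A(s^*Z)_d\to A$. By (c), the two domains come by extension of
scalars from $Y_d$ along $t$, and from $Y_d\otimes Z_d$ along
$(t,s)\colon B\otimes B\to A$. This gives the bijections. The last assertion holds
because $g^*$ preserves composites and opposites.
\end{proof}

\section{The equivalence $Rel(\beta^G)\cong Cmd_0(\OO(G))$}\label{sec:cmd}

\begin{para}\label{actions}\textbf{Actions and comodules.}
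Let $G$ be any localic groupoid, with locale of objects $B$ and locale of arrows
$L=\OO(G)$. Target, source, identity, composition and inverse are dual to locale
morphisms
\[
t,s\colon B\to L,\qquad e\colon L\to B,\qquad c\colon L\to L\otimes_BL,\qquad
a\colon L\to L.
\]
As above, $B$ acts on $L$ on the left by $t$ and on the right by $s$. The
inclusions $p_1,p_2\colon L\to L\otimes_BL$ satisfy $p_1s=p_2t$.

An action of $G$ on the \'etale space of $Y\in shB$ is an isomorphism
$s^*Y\to t^*Y$ in $shL$ that respects identities and composition
\cite[VIII.3]{JT}. We record it by its inverse. So an object of $\beta^G$ is a sheaf
$Y$ with an \emph{isomorphism} $\theta\colon t^*Y\to s^*Y$ such that
\begin{equation}\label{cocycle}
e^*\theta=\id,\qquad c^*\theta=p_2^*\theta\circ p_1^*\theta,
\end{equation}
and the arrows of $\beta^G$ are the arrows of $shB$ that commute with $\theta$.
Finite limits, colimits and images are computed in $shB$, since $t^*$ and $s^*$
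preserve them. In particular, the subobjects of $(Y,\theta)$ are the
\emph{invariant} subobjects of $Y$, those with $\theta\,t^*u=s^*u$.

An object of $Cmd_0(L)$ is a module $Y_d$ with a $B$-linear map
$\rho\colon Y_d\to L\otimes_BY_d$ such that
\begin{equation}\label{coaction}
(e\otimes\id)\rho=\id,\qquad(c\otimes\id)\rho=(\id\otimes\rho)\rho.
\end{equation}
Its arrows are the $B$-linear maps that commute with $\rho$.
\end{para}

\begin{theorem}\label{thmA}
The correspondence $\theta\leftrightarrow\rho$ of Lemma \ref{dictionary} lifts
$Rel(shB)\cong(B\Mod)_0$ to a tensor $s\ell$-equivalence
$Rel(\beta^G)\cong Cmd_0(L)$.
\end{theorem}

\begin{proof}
\emph{Objects.} Let $\rho\colon Y_d\to L\otimes_BY_d$ be $B$-linear, and let
$\theta$ be the corresponding relation. By Lemma \ref{dictionary}, $e^*\theta$ and
$c^*\theta$ correspond to $(e\otimes\id)\rho$ and $(c\otimes\id)\rho$. The same lemma
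shows that $p_1^*\theta$ sends $1\otimes u$ to $(p_1\otimes\id)\rho(u)$, and that
$p_2^*\theta$ sends $p_1(l)\otimes m$ to $l\otimes\rho(m)$. So
$p_2^*\theta\circ p_1^*\theta$ corresponds to $(\id\otimes\rho)\rho$. Therefore
\eqref{coaction} holds for $\rho$ if and only if \eqref{cocycle} holds for $\theta$.

It remains to see that a relation satisfying \eqref{cocycle} is an isomorphism. The
groupoid laws give $(\id,a)c=te$ and $(a,\id)c=se$. Pulling \eqref{cocycle} back
along $(\id,a)$ and $(a,\id)\colon L\otimes_BL\to L$, we obtain
\[
a^*\theta\circ\theta=\id,\qquad\theta\circ a^*\theta=\id,
\]
and Lemma \ref{inv} applies.

\emph{Arrows.} A $B$-linear map $Y_d\to Z_d$ is a relation $R\colon Y\to Z$. The maps
$\rho_ZR$ and $(\id\otimes R)\rho_Y$ correspond to $\theta_Z\circ t^*R$ and
$s^*R\circ\theta_Y$. So $R$ is a comodule morphism if and only if
\[
\theta_Z\circ t^*R\circ\theta_Y^{-1}=s^*R.
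\]
The left side is the image of the subobject $t^*R$ under $\theta_Y\times\theta_Z$.
The equation thus says that $R\subset Y\times Z$ is invariant, that is, that $R$ is a
relation in $\beta^G$.

On both sides, composites and suprema are those of $Rel(shB)$. The tensor product of
comodules has coaction $u\times v\mapsto\rho_Y(u)\times\rho_Z(v)$, which corresponds
to $\theta_Y\times\theta_Z$, and the unit comodule $B$ corresponds to the terminal
object.
\end{proof}

\section{The Galois groupoid and the Tannakian coend}\label{sec:coend}

From now on $q\colon shB\to\E$ is a geometric morphism, $F=q^*$, and $\C$ is a small
generating family of objects of $\E$.

\begin{para}\label{galois}\textbf{The Galois context.}
The groupoid $G$ of $q$ has $B$ as its locale of objects, and
$sh\,\OO(G)=shB\times_\E shB$ \cite[VIII.3]{JT}. By the universal property of this
pseudo-pull-back, locale morphisms $\OO(G)\to A$ correspond, naturally in $A$, to
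triples
\begin{equation}\label{triples}
(b_1,b_0,\theta),\qquad b_1,b_0\colon B\to A\text{ locale morphisms},\qquad
\theta\colon b_1^*F\cong b_0^*F.
\end{equation}
Such a triple is an arrow from $b_0$ to $b_1$, acting by $\theta^{-1}$. Identities,
composites and inverses are those of natural isomorphisms. Hence the components of
the universal triple $(t,s,\theta)$ satisfy \eqref{cocycle}, and the Galois lifting
is $\widetilde FX=(FX,\theta_X)$.
\end{para}

\begin{para}\label{tannaka}\textbf{The Tannakian context.}
Put $TX=(FX)_d$, and abbreviate $(FR)u$ to $Ru$ for a relation $R$ of $\E$. In view
of the self-duality of $TX$, the coend $L=End^\wedge(T)$ is the universal sup-lattice
with linear maps $TX\otimes TX\to L$, $u\otimes v\mapsto[u,v]_X$, such that
\begin{equation}\label{dinatural}
[Ru,v]_{X'}=[u,R^\op v]_X\qquad\text{for all relations }R\colon X\to X'.
\end{equation}
It is a bimodule by $b[u,v]b'=[bu,b'v]$, and it is the coend in bimodules as well.
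Deligne's structure maps, and the coactions that define $\widetilde T$, are
\begin{equation}\label{deligne}
\begin{gathered}
e[u,v]=\ip uv,\qquad c[u,v]=\bigvee_x[u,x]\otimes[x,v],\qquad a[u,v]=[v,u],\\
\rho_X(u)=\bigvee_x[u,x]\otimes x,
\end{gathered}
\end{equation}
where $x$ runs over the sections of $FX$. (That they are well defined also follows
from the proof of Theorem \ref{thmB}.)
\end{para}

\begin{proposition}\label{exists}
The coend $L$ exists, and each of its elements is a supremum of elements $[u,v]_C$
with $C\in\C$.
\end{proposition}

\begin{proof}
The coend over the full subcategory of $Rel(\E)$ on $\C$ exists, since this category
is small. So it suffices to show that a family of linear maps $[-,-]_C$ into a
sup-lattice, satisfying \eqref{dinatural} on $\C$, extends uniquely to all objects.
By \eqref{resolution}, an extension must be given by
\[
[u,v]_X=\bigvee_{f\colon C\to X}[f^\op u,f^\op v]_C.
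\]
For $X\in\C$ this formula returns $\bigvee_f[ff^\op u,v]_X=[u,v]_X$. It satisfies
\eqref{dinatural} because, with $f\colon C\to X$ and $g\colon C'\to X'$,
\[
[Ru,v]_{X'}=\bigvee_{f,g}[g^\op Rff^\op u,\,g^\op v]_{C'}
=\bigvee_{f,g}[f^\op u,\,f^\op R^\op gg^\op v]_C=[u,R^\op v]_X.\qedhere
\]
\end{proof}

\begin{proposition}\label{locale}
$L$ is a locale, with $1=[1,1]_1$ and
$[u,v]_X\wedge[u',v']_{X'}=[u\times u',v\times v']_{X\times X'}$.
\end{proposition}

\begin{proof}
The right side of the last formula is linear in each of the four variables. It
satisfies \eqref{dinatural} in $X$ and in $X'$ separately, as we see by using the
relations $R\times\id$ and $\id\times R$. So it defines a product $L\otimes L\to L$.
Applying \eqref{dinatural} to the canonical isomorphisms between cartesian products
shows that this product is associative and commutative, with unit $1=[1,1]_1$.
For the arrows $p\colon X\to1$ and $\Delta\colon X\to X\times X$, \eqref{dinatural}
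gives
\begin{gather*}
[u,v]\le[p^\op1,v]=[1,pv]\le[1,1]_1,\\
[u,v]=[u,\Delta^\op(v\times v)]=[\Delta u,v\times v]\le[u\times u,v\times v]=[u,v]^2.
\end{gather*}
Taking suprema, $w\le1$ and $w\le w^2$ for all $w\in L$. Therefore
$ww'\le w\wedge w'\le(w\wedge w')^2\le ww'$. The product is the infimum, which
consequently distributes over suprema.
\end{proof}

By this formula, $t(b)=[b,1]_1$ and $s(b)=[1,b]_1$ are locale morphisms $B\to L$, and
they induce the bimodule structure of $L$.

\begin{theorem}\label{thmB}
There is an isomorphism of Hopf algebroids $L\cong\OO(G)$, under which the coaction
$\rho_X$ corresponds to the action on $\widetilde FX$.
\end{theorem}

\begin{proof}
Fix locale morphisms $b_1,b_0\colon B\to A$. By Lemma \ref{dictionary}, a family of
bimodule maps $\mu_X\colon TX\otimes TX\to A$ is the same as a family of relations
$\theta_X\colon b_1^*FX\to b_0^*FX$. For $R\colon X\to X'$, the relations
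\[
\theta_{X'}\circ b_1^*FR\qquad\text{and}\qquad b_0^*FR\circ\theta_X
\]
correspond to the maps that send $u\otimes v$ to $\mu_{X'}(Ru\otimes v)$ and to
$\mu_X(u\otimes R^\op v)$. So bimodule maps $\phi\colon L\to A$ correspond to
families $\theta$ that commute with all relations.

The relations $\theta_{X\times X'}$ and $\theta_X\times\theta_{X'}$ correspond to the
maps that send $(u\times u')\otimes(v\times v')$ to
\[
\phi\bigl([u,v]\wedge[u',v']\bigr)\qquad\text{and}\qquad\phi[u,v]\wedge\phi[u',v'],
\]
and these tensors generate by \ref{modules}(b). Moreover $\theta_1=\phi(1)$. By Lemma
\ref{tensor}, then, $\phi$ is a locale morphism if and only if $\theta$ is a natural
isomorphism $b_1^*F\cong b_0^*F$.

Any locale morphism $\phi\colon L\to A$ is a bimodule map for exactly one pair
$(b_1,b_0)$, namely $(\phi t,\phi s)$. So locale morphisms $L\to A$ correspond to the
triples \eqref{triples}, naturally in $A$ by Lemma \ref{dictionary}. By Yoneda's
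lemma $L\cong\OO(G)$, compatibly with $t$ and $s$, and the universal isomorphism
satisfies $\ip{\theta_X\,t^*u}{s^*v}=[u,v]$.

The formula for the inverse in \ref{modules}(c) now shows that the coaction
corresponding to $\theta_X$ is the map $\rho_X$ of \eqref{deligne}. By Theorem
\ref{thmA}, it satisfies \eqref{coaction} for the maps $e$ and $c$ of the groupoid.
Evaluating these two equations at $u$ and pairing the last factor with $v$ gives the
formulae \eqref{deligne} for $e$ and $c$. Finally $a^*\theta=\theta^\op$, which gives
$a[u,v]=[v,u]$.
\end{proof}

\begin{remark}
The proof also constructs the pseudo-pull-back. Every topos $\F$ has a localic
reflection $h\colon\F\to shA$, and $h^*$ is full and faithful (\cite[VI.5]{JT},
\cite[1.5]{J}). So the triples \eqref{triples} with values in $\F$ are those with
values in $shA$, and $shL$ classifies them in all topoi.
\end{remark}

\section{The main theorems}\label{sec:main}

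Theorems \ref{thmA} and \ref{thmB} give a commutative diagram
\[
\xymatrix@C=4pc{
\E\ar[r]\ar[d]_{\widetilde F}&Rel(\E)\ar[d]_{Rel(\widetilde F)}\ar[dr]^{\widetilde T}\\
\beta^G\ar[r]&Rel(\beta^G)\ar[r]^{\cong}&Cmd_0(L).}
\]
The functor $\widetilde F$ preserves finite limits and images because $F$ does. Lemma
\ref{equiv} therefore yields:

\begin{theorem}\label{thmC}
For every $q\colon shB\to\E$, the functor $\widetilde F$ is an equivalence if and only
if $\widetilde T$ is.\qed
\end{theorem}

At this point (D) could be deduced from the descent theorem, as in \cite{DS2}. The
rest of the paper proves it without that theorem.

\begin{para}\textbf{Averaging.}
Suppose that $q$ is open. This means that each map $F\colon Sub(X)\to TX$ has a left
adjoint $\exists$, and that these adjoints commute with inverse images along arrows
of $\E$ (\cite[VII.1]{JT}, \cite{MW}). They commute with direct images as well, as
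we see by taking left adjoints in $Ff^\op=f^\op F$. Hence the linear operators
$u\mapsto\bar u=F\exists u$ satisfy $u\le\bar u$ and $\overline{Ru}=R\bar u$ for every
relation $R$ of $\E$. It follows that
\[
\sigma[u,v]=\ip{\bar u}v
\]
respects \eqref{dinatural}, and so defines a right $B$-linear map
$\sigma\colon L\to B$. We have $e\le\sigma$, and in particular $\sigma(1)=1$. For
$Y\in\beta^G$, with coaction $\rho$, we define a sup-lattice map
\[
\pi=(\sigma\otimes\id)\rho\colon Y_d\to Y_d.
\]
Note that $m\in Y_d$ is invariant exactly when $\rho(m)=1\otimes m$.
\end{para}

\begin{lemma}\label{average}
\begin{itemize}
\item[(i)] $m\le\pi m$, with equality if $m$ is invariant.
\item[(ii)] $\pi$ commutes with comodule morphisms.
\item[(iii)] $\pi u=\bar u$ for $u\in TX$.
\item[(iv)] $\pi m$ is invariant.
\end{itemize}
\end{lemma}

\begin{proof}
Item (i) follows from $e\le\sigma$ and $\sigma(1)=1$, and (ii) from the definition.
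For (iii), $\pi u=\bigvee_x\ip{\bar u}x\,x=\bar u$ by \eqref{basis}. For (iv), apply
\eqref{dinatural} to the relation $\exists u\colon1\to X$ to obtain
\[
(\sigma\otimes\id)c[u,v]=\bigvee_x[\ip{\bar u}x\,x,\,v]=[\bar u,v]_X
=[1,\ip{\bar u}v]_1=s\sigma[u,v].
\]
Thus $(\sigma\otimes\id)c=s\sigma$. By the linearity and coassociativity of $\rho$,
\[
\rho\pi m=(\sigma\otimes\id\otimes\id)(\id\otimes\rho)\rho m
=\bigl((\sigma\otimes\id)c\otimes\id\bigr)\rho m=(s\sigma\otimes\id)\rho m
=1\otimes\pi m.\qedhere
\]
\end{proof}

\begin{lemma}\label{cover}
If $q$ is open, then for each $Y\in\beta^G$ there are an object $X\in\E$ and an
invariant relation $R\colon FX\to Y$ with $RR^\op=\id_Y$.
\end{lemma}

\begin{proof}
For a section $y$ of $Y$, let $k_y=\ip{\rho y}{s^*y}\in L$. (Think of $k_y$ as the
stabilizer of $y$.) Let $I$ be the set of triples $i=(C,u,y)$ in which $C\in\C$,
$u\in TC$, $y$ is a section of $Y$, and $[u,u]_C\le k_y$. For such a triple put
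\[
R_i=\pi(u\times y)\subset FC\times Y.
\]
This is an invariant relation $FC\to Y$ by \ref{average}(iv). We claim that
$\bigvee_iR_iR_i^\op=\id_Y$.

\emph{The inequality $\ge$.} By Proposition \ref{exists}, $k_y$ is a supremum of
elements $[u,v]_C$. For each of them $(C,u\wedge v,y)\in I$, and
$e[u,v]=\ip{u\wedge v}{u\wedge v}$. Since $e(k_y)=\ip yy$, we get
\[
\ip yy\le\bigvee\{\ip uu:(C,u,y)\in I\}.
\]
By \ref{average}(i) we have $R_i\ge yu^\op$, hence $R_iR_i^\op\ge\ip uu\,yy^\op$.
Since $\ip yy\,y=y$, it follows that $\bigvee_iR_iR_i^\op\ge\bigvee_yyy^\op=\id_Y$.

\emph{The inequality $\le$.} Fix $i=(C,u,y)$ and write
$\rho y=\bigvee_jl_j\otimes m_j$. Then
$R_i=\bigvee_{x,j}\sigma([u,x]\wedge l_j)\,(x\times m_j)$, where $x$ runs over the
sections of $FC$. By the right linearity of $\sigma$ and \eqref{basis},
\[
R_iu=\bigvee_{x,j}\sigma([u,x]\wedge l_j)\,\ip ux\,m_j
=\bigvee_j\sigma([u,u]\wedge l_j)\,m_j=(\sigma\otimes\id)([u,u]\cdot\rho y).
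\]
Now $\rho y=\theta\,t^*y$ is a section of $s^*Y$, because $\theta$ is an isomorphism.
So
\[
[u,u]\cdot\rho y\le k_y\cdot\rho y=(\rho y)(\rho y)^\op s^*y\le s^*y=1\otimes y,
\]
and therefore $R_iu\le y$. As a subobject of $Y\times Y$, the relation $R_iR_i^\op$
is the image of $R_i\subset FC\times Y$ under the comodule morphism
$R_i\times\id_Y$. The diagonal $\id_Y\subset Y\times Y$ is invariant, so
\ref{average}(ii) and (i) give
\[
R_iR_i^\op=(R_i\times\id_Y)\,\pi(u\times y)=\pi(R_iu\times y)\le\pi(y\times y)
\le\pi(\id_Y)=\id_Y.
\]

This proves the claim. Let $X$ be the coproduct of the objects $C$ over $I$, and let
$R\colon FX\to Y$ have components $R_i$. Then $R$ is invariant, and
$RR^\op=\bigvee_iR_iR_i^\op=\id_Y$.
\end{proof}

\begin{theorem}\label{thmD}
If $q$ is an open surjection, then $\widetilde T$ is an equivalence. Hence so is
$\widetilde F$.
\end{theorem}

\begin{proof}
Since $q$ is a surjection, $F$ is injective on subobjects, so $\widetilde T$ is
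faithful. By Theorem \ref{thmA}, a comodule morphism $TX\to TX'$ is an invariant
element $m\in T(X\times X')$. Lemma \ref{average} gives $m=\pi m=F\exists m$, so
$\widetilde T$ is full.

Given $Y\in\beta^G$, take $R\colon FX\to Y$ as in Lemma \ref{cover}. The invariant
relation $R^\op R$ is symmetric and idempotent. By full faithfulness it equals $FP$
for a symmetric idempotent relation $P$ on $X$, that is, an equivalence relation on a
subobject of $X$. Its quotient $Z$ comes with a relation $Q\colon X\to Z$ such that
$Q^\op Q=P$ and $QQ^\op=\id_Z$. The invariant relations $R\circ FQ^\op$ and
$FQ\circ R^\op$ are then mutually inverse, so $\widetilde TZ\cong Y_d$ as comodules.
By Theorem \ref{thmA}, every discrete comodule arises from some $Y\in\beta^G$. Thus
$\widetilde T$ is essentially surjective. The assertion on $\widetilde F$ follows from
Theorem \ref{thmC}.
\end{proof}

\begin{remark}
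The functor $Rel$ identifies topoi, contravariantly, with the bounded complete
distributive categories of relations, and open surjections with the open faithful
morphisms (\cite{CW}, \cite[2.5 and Lemma 4.3]{P}). Exactly as in \cite[\S6]{DS2},
Proposition \ref{exists} and Theorem \ref{thmD} may therefore be restated as a
recognition theorem for an open faithful morphism from such a category to
$(B\Mod)_0$. We make no claim about the conjecture for general $s\ell$-categories
with which that paper ends.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CW} Carboni A., Walters R.F.C., \textsl{Cartesian bicategories I}, J. Pure
Appl. Algebra 49 (1987), 11--32.

\bibitem{De} Deligne P., \textsl{Cat\'egories tannakiennes}, The Grothendieck
Festschrift II, Birkh\"auser (1990), 111--195.

\bibitem{DM} Deligne P., Milne J.S., \textsl{Tannakian categories}, Lecture Notes in
Math. 900, Springer (1982), 101--228.

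\bibitem{DS1} Dubuc E.J., Szyld M., \textsl{A Tannakian context for Galois theory},
Adv. Math. 234 (2013), 528--549.

\bibitem{DS2} Dubuc E.J., Szyld M., \textsl{Tannaka theory for topos},
arXiv:1510.01775 (2015). Journal version: \textsl{Tannaka theory over sup-lattices and
descent for topoi}, Theory Appl. Categ. 31 (2016), 852--906. Section numbers refer to
the preprint.

\bibitem{FS} Freyd P.J., Scedrov A., \textsl{Categories, Allegories}, North-Holland
(1990).

\bibitem{J} Johnstone P.T., \textsl{Factorization theorems for geometric morphisms,
I}, Cahiers Topologie G\'eom. Diff\'erentielle 22 (1981), 3--17.

\bibitem{JT} Joyal A., Tierney M., \textsl{An extension of the Galois theory of
Grothendieck}, Mem. Amer. Math. Soc. 51 (1984), no.~309.

\bibitem{MW} Manuell G., Wrigley J.L., \textsl{The representing localic groupoid for a
geometric theory}, arXiv:2305.15209.

\bibitem{Mo} Moerdijk I., \textsl{The classifying topos of a continuous groupoid, I},
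Trans. Amer. Math. Soc. 310 (1988), 629--668.

\bibitem{P} Pitts A.M., \textsl{Applications of sup-lattice enriched category theory
to sheaf theory}, Proc. London Math. Soc. (3) 57 (1988), 433--480.

\bibitem{RR} Resende P., Rodrigues E., \textsl{Sheaves as modules}, arXiv:0711.4401.

\bibitem{Sa} Saavedra Rivano N., \textsl{Cat\'egories tannakiennes}, Lecture Notes in
Math. 265, Springer (1972).

\bibitem{Sz} Szyld M., \textsl{Tannaka theory over sup-lattices}, PhD thesis,
arXiv:1507.04772 (2015).

\end{thebibliography}

\end{document}
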